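\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
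\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\triv}{\operatorname{triv}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ex}{\operatorname{\mathsf{ex}}}
\newcommand{\sst}{\operatorname{\mathsf{ss}}}
\newcommand{\stb}{\operatorname{\mathsf{st}}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}

\title[Induced $n$-exangulated structures]{Induced $n$-exangulated structures on arbitrary additive subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$n$-exangulated category, $n$-exact category, stable extension, maximal exact structure, weakly idempotent complete}
\subjclass[2020]{18G99 (Primary) 18E05, 18E10, 18G80 (Secondary)}

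\begin{abstract}
Let $n\geq 2$. We prove that every additive subcategory of an $n$-exangulated category, whether $n$-extension closed or not, carries a largest $n$-exangulated structure induced by the ambient one, and we describe this structure explicitly. We also prove that every additive category has a largest $n$-exact structure, formed by the stable $n$-exact sequences. For $n=1$ both statements hold for weakly idempotent complete categories, but fail in general: the finite abelian groups of order a power of $6$, other than $\ZZ/36$, form an additive category without a largest exact structure. This contradicts a theorem of Rump.
\end{abstract}

\maketitle

\section*{Introduction}

Many categories in homological algebra obtain their structure from a larger category that contains them. The $n$-exangulated categories of Herschend, Liu and Nakaoka \cite{HLN21,HLN22} are a convenient setting in which to study this. They include the $n$-exact categories of \cite{Jas16} and the $(n+2)$-angulated categories of \cite{GKO13}, and for $n=1$ they are the extriangulated categories of \cite{NP19}.

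The case of an $n$-extension closed subcategory is understood. Such a subcategory is again $n$-exangulated, by \cite[Remark 2.18]{NP19} for $n=1$, by He--Zhou \cite{HZ21} for Krull--Schmidt categories, and by Klapproth \cite[Theorem 3.3]{Kla22} in general. However, many subcategories are not closed under extensions and still inherit useful structure. The modules over a factor ring are the simplest example. For exact categories, a criterion of Dierolf and Sieg decides whether \emph{all} conflations with terms in a subcategory form an exact structure, see \cite[Section 3]{Cri13}. In general they do not, and one has to select some of them. We show that there is a best selection.

Let $\cA$ be an additive subcategory of an $n$-exangulated category $(\cC,\EE,\fs)$. We call an extension $\delta$ between objects of $\cA$ \emph{stable} if, for all morphisms $a$ and $c$ in $\cA$ for which it is defined, $a_*c^*\delta$ has a realisation with all terms in $\cA$. Only stable extensions can belong to a structure on $\cA$ induced from $\cC$. Our main result says that there is no further obstruction.

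\begin{introtheorem}[See Theorem \ref{thm:main}]\label{thmA}
Let $\cA$ be an additive subcategory of an $n$-exangulated category $(\cC,\EE,\fs)$. If $n=1$, suppose that $\cA$ is weakly idempotent complete or extension closed. Then the stable extensions form an $n$-exangulated structure on $\cA$, and this is the largest one induced from $(\cC,\EE,\fs)$.
\end{introtheorem}

Thus for $n\geq 2$ nothing is assumed about $\cA$ or $\cC$. The subcategory $\cA$ is $n$-extension closed precisely when all extensions between its objects are stable, so \cite[Theorem 3.3]{Kla22} is a special case. Our proof does not use that theorem.

The notion of stability goes back to Richman--Walker \cite{RW77}. Sieg--Wegner \cite{SW11} and Crivei \cite{Cri12} showed that the stable short exact sequences form the largest exact structure on a preabelian and on a weakly idempotent complete category, respectively. We follow their plan, which is to prove a composition law and an Obscure Axiom for morphisms that are stable on one side. To carry it out for $n$-exangles we work in the homotopy category of $\cC$. There, being equivalent to a bounded complex over $\cA$ has the two-out-of-three property, and for $n\geq2$ it detects which extensions can be realised in $\cA$.

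The same question can be asked without an ambient category. Klapproth \cite{Kla24} proved that every \emph{idempotent complete} additive category has a largest $n$-exact structure, which he obtains by iterating two operators and intersecting the results. We remove the hypothesis and identify the structure.

\begin{introtheorem}[See Theorem \ref{thm:nexact}]\label{thmB}
Let $\cD$ be an additive category. If $n=1$, suppose that $\cD$ is weakly idempotent complete. Then the stable $n$-exact sequences form the largest $n$-exact structure on $\cD$.
\end{introtheorem}

The case $n=1$ of Theorem \ref{thmB} is the result of Crivei. It is known that stable short exact sequences need not form an exact structure on a general additive category, see \cite{Cri13,Rum15}. One would nevertheless expect largest structures to exist for $n=1$ as well, because Rump \cite[Corollary 2]{Rum11} states that every additive category has a largest exact structure; see also \cite[Theorem 2.14]{BHLR20}. It turns out that this statement is false.

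\begin{introtheorem}[See Theorem \ref{thm:counter}]\label{thmC}
Let $\cA$ be the category of those finite abelian groups whose order is a power of $6$ and which are not isomorphic to $\ZZ/36$. Then $\cA$ is additive and has two exact structures, both consisting of short exact sequences of groups, which are not contained in a common exact structure.
\end{introtheorem}

Consequently, the following two statements hold if and only if $n\geq 2$: every additive subcategory of an $n$-exangulated category has a largest induced structure, and every additive category has a largest $n$-exact structure. The proof of Theorem \ref{thmC} is elementary and can be read independently of the rest of the paper.

\section{Conventions and notation}

Throughout, $n$ is a positive integer. We follow the notation of \cite[Section 1]{Kla22} and refer to \cite[Section 2]{HLN21} for the definition of an $n$-exangulated category. An \emph{additive subcategory} is full and closed under isomorphisms and finite direct sums, but not necessarily under direct summands. An additive category is \emph{weakly idempotent complete} if every retraction has a kernel.

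Differentials raise degrees, which we write as subscripts. Conflations are complexes concentrated in degrees $0,\dots,n+1$. We write $\sigma_{\geq k}$ and $\sigma_{\leq k}$ for the brutal truncations, and $\triv_i(W)$ for the complex $\id_W\colon W\to W$ in degrees $i$ and $i+1$. If $\phi\colon X_\bullet\to Y_\bullet$ is a morphism with $\phi_0=\id$, its \emph{mapping cone} $M^\phi_\bullet$ is
\begin{equation}\label{eq:cone}
X_1\xrightarrow{\sm{-d^X_1\\ \phi_1}}X_2\oplus Y_1\xrightarrow{\sm{-d^X_2&0\\ \phi_2&d^Y_1}}\cdots\longrightarrow X_{n+1}\oplus Y_n\xrightarrow{\sm{\phi_{n+1}&d^Y_n}}Y_{n+1}.
\end{equation}
If instead $\phi_{n+1}=\id$, the \emph{mapping cocone} $N^\phi_\bullet$ is defined dually. Its first differential is $\sm{d^X_0\\ \phi_0}$.

Besides the axioms (R0)--(R2) of an exact realisation, an $n$-exangulated category satisfies the following axioms and their duals (EA1$^\op$) and (EA2$^\op$).
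\begin{enumerate}[leftmargin=4em]
\item[(EA1)] Inflations are closed under composition.
\item[(EA2)] If $\langle X_\bullet,c^*\rho\rangle$ and $\langle Y_\bullet,\rho\rangle$ are distinguished, then $(\id,c)$ has a lift $\phi\colon X_\bullet\to Y_\bullet$ such that $\langle M^\phi_\bullet,(d^X_0)_*\rho\rangle$ is distinguished.
\end{enumerate}
We need the following facts and their duals.

\begin{proposition}[{\cite[Propositions 2.25, 3.3 and 3.6]{HLN21}}]\label{prop:HLN}
In an $n$-exangulated category the following hold.
\begin{enumerate}
\item Let $\phi\colon\langle X_\bullet,\delta\rangle\to\langle Y_\bullet,\rho\rangle$ be a morphism of attached complexes with $\phi_0=\id$ which is a homotopy equivalence. Then its source is distinguished if and only if its target is.
\item The direct sum of two distinguished $n$-exangles is distinguished.
\item Let $\langle X_\bullet,\delta\rangle$ and $\langle Y_\bullet,\rho\rangle$ be distinguished and suppose that $b\,d^X_0=d^Y_0a$. Then there is a morphism of $n$-exangles $\phi$ with $\phi_0=a$ and $\phi_1=b$. If $a=\id$, it can be chosen such that $\langle M^\phi_\bullet,(d^X_0)_*\rho\rangle$ is distinguished.
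\end{enumerate}
\end{proposition}

The following setup is in force until the end of Section \ref{sec:main}.

\begin{setup}\label{setup}
Let $(\cC,\EE,\fs)$ be an $n$-exangulated category and $\cA\subseteq\cC$ an additive subcategory. Unless qualified, the terms conflation, inflation, deflation and distinguished refer to $\fs$.
\end{setup}

\begin{definition}\label{def:stable}
Let $A,C\in\cA$. An extension $\delta\in\EE(C,A)$ is \emph{realisable in $\cA$} if it has a realisation with all terms in $\cA$. It is \emph{stable} if $a_*c^*\delta$ is realisable in $\cA$ for all morphisms $a\colon A\to A'$ and $c\colon C'\to C$ in $\cA$. We write $\bS(C,A)$ for the set of stable extensions in $\EE(C,A)$.
\end{definition}

\begin{definition}\label{def:induced}
Let $\FF$ be an additive subfunctor of $\EE|_{\cA^\op\times\cA}$ whose elements are realisable in $\cA$. For $\delta\in\FF(C,A)$ let $\ft_\FF(\delta)$ be the homotopy equivalence class, over $\cA$, of a realisation of $\delta$ with terms in $\cA$. We call $(\cA,\FF,\ft_\FF)$ an \emph{induced structure} if it is $n$-exangulated. Induced structures are ordered by inclusion of subfunctors.
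\end{definition}

Since $\cA$ is full, $\ft_\FF$ is well defined, and $\langle X_\bullet,\delta\rangle$ is $\ft_\FF$-distinguished if and only if it is distinguished, has terms in $\cA$ and $\delta$ lies in $\FF$.

\begin{definition}
We say that \emph{condition} (W) holds if either $n\geq2$, or $n=1$ and the following is true: whenever $A\to B\to C$ is a conflation with $A,C\in\cA$ and $B\oplus A'\in\cA$ for some $A'\in\cA$, then $B\in\cA$.
\end{definition}

For $n=1$, condition (W) clearly holds if $\cA$ is extension closed. It also holds if $\cA$ is weakly idempotent complete, since then the retraction $B\oplus A'\to A'$ has a kernel in $\cA$, and this kernel is isomorphic to $B$.

\section{Finite conflations and an Obscure Axiom}

We keep Setup \ref{setup}. Condition (W) is assumed only where we say so.

\begin{definition}
A bounded complex over $\cC$ is \emph{finite} if it is homotopy equivalent to a bounded complex over $\cA$. An extension is \emph{finite} if its realisations are.
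\end{definition}

\begin{remark}\label{rem:23}
The triangle functor $\mathsf K^b(\cA)\to\mathsf K^b(\cC)$ is fully faithful, so the finite complexes form a triangulated subcategory of $\mathsf K^b(\cC)$. This has two consequences. First, a finite complex remains finite if terms which lie in $\cA$ are deleted from either end. Second, $M^\phi_\bullet$ and $N^\phi_\bullet$, when defined, are homotopy equivalent to shifts of the usual cone of $\phi\colon X_\bullet\to Y_\bullet$. Hence, if two of $X_\bullet$, $Y_\bullet$ and $M^\phi_\bullet$ are finite, then so is the third, and likewise for $N^\phi_\bullet$.
\end{remark}

The next lemma is the folding argument familiar from the theory of Wall's finiteness obstruction \cite{Wal65}. The same shifting of a trivial summand underlies \cite[Lemma 2.1]{Kla22}.

\begin{lemma}\label{lem:fold}
Let $X_\bullet$ be a finite complex concentrated in degrees $[p,q]$, where $p<q$. Then $X_\bullet$ is homotopy equivalent to a complex over $\cA$ concentrated in degrees $[p,q]$.
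\end{lemma}
\begin{proof}
Choose a homotopy equivalent complex $Y_\bullet$ over $\cA$, concentrated in $[r,s]\supseteq[p,q]$. Suppose that $r<p$. The identity of $Y_\bullet$ is homotopic to a morphism factoring through $X_\bullet$, and $X_r=0$. So there is $h\colon Y_{r+1}\to Y_r$ with $hd_r=\id$. Consider the complex over $\cA$
\[
Y'_\bullet\colon\qquad Y_{r+1}\xrightarrow{\sm{d_{r+1}\\ h}}Y_{r+2}\oplus Y_r\xrightarrow{\sm{d_{r+2}&0}}Y_{r+3}\longrightarrow\cdots,
\]
which starts in degree $r+1$. It is concentrated in $[r+1,s]$, because $r+2\leq p+1\leq q$.

In the idempotent completion of $\cC$ we have $Y_{r+1}\cong Y_r\oplus W$ with $W=\Ker h$. Let $Z_\bullet$ be the complex $W\to Y_{r+2}\to Y_{r+3}\to\cdots$. Then $Y_\bullet\cong\triv_r(Y_r)\oplus Z_\bullet$ and $Y'_\bullet\cong\triv_{r+1}(Y_r)\oplus Z_\bullet$. Thus $Y_\bullet$ and $Y'_\bullet$ are homotopy equivalent over the completion, and hence over its full subcategory $\cC$. Repeating this step and its dual proves the lemma.
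\end{proof}

\begin{lemma}\label{lem:realise}
Suppose that \emph{(W)} holds, and let $\langle X_\bullet,\delta\rangle$ be distinguished with $X_\bullet$ finite.
\begin{enumerate}
\item If $X_0,X_{n+1}\in\cA$, then $\delta$ is realisable in $\cA$. If moreover $n=1$, then $X_1\in\cA$.
\item If $n\geq2$ and $X_0,X_1\in\cA$, then there is a distinguished $n$-exangle $\langle Y_\bullet,\rho\rangle$ with all terms in $\cA$ and $d^Y_0=d^X_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The complex $X'_\bullet=(X_1\to\dots\to X_n)$ is finite by Remark \ref{rem:23}.

Let $n=1$. Lemma \ref{lem:fold} gives a homotopy equivalence from $X'_\bullet$ to a complex $Y_0\to Y_1$ over $\cA$. Its cone $X_1\oplus Y_0\to Y_1$ is contractible, so $X_1\oplus Y_0\cong Y_1$. Now (W) gives $X_1\in\cA$.

Let $n\geq2$. Lemma \ref{lem:fold} gives a complex $Y'_\bullet=(Y_1\to\dots\to Y_n)$ over $\cA$ and mutually inverse homotopy equivalences $u\colon X'_\bullet\to Y'_\bullet$ and $v\colon Y'_\bullet\to X'_\bullet$. Extend $Y'_\bullet$ to the complex
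\[
Y_\bullet\colon\qquad X_0\xrightarrow{u_1d^X_0}Y_1\longrightarrow\cdots\longrightarrow Y_n\xrightarrow{d^X_nv_n}X_{n+1}.
\]
The morphism $v_1u_1-\id$ factors through $d^X_1$, and $v_nu_n-\id$ factors through $d^X_{n-1}$. Hence $v_1u_1d^X_0=d^X_0$ and $d^X_nv_nu_n=d^X_n$. It follows that $u$ and $v$, extended by identities in degrees $0$ and $n+1$, are morphisms between $X_\bullet$ and $Y_\bullet$. The given homotopies extend by zero, so $Y_\bullet$ realises $\delta$.

(2) Apply Lemma \ref{lem:fold} to $\sigma_{\geq2}X_\bullet$ instead, and let $u$ and $v$ be the resulting homotopy equivalences to and from a complex $Y_2\to\dots\to Y_{n+1}$ over $\cA$. Put
\[
Y_\bullet\colon\qquad X_0\xrightarrow{d^X_0}X_1\xrightarrow{u_2d^X_1}Y_2\longrightarrow\cdots\longrightarrow Y_{n+1}
\]
and $\rho=v_{n+1}^*\delta$. As before, $v$ extends by identities to a homotopy equivalence $Y_\bullet\to X_\bullet$. We have $(d^Y_0)_*\rho=0$ and $(d^Y_n)^*\rho=v_n^*(d^X_n)^*\delta=0$. So $\langle Y_\bullet,\rho\rangle$ is an attached complex, and it is distinguished by Proposition \ref{prop:HLN}(1).
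\end{proof}

Next we show that finiteness of a conflation can be read off from its inflation. The argument is close to that of \cite[Proposition 2.21]{HLN21}.

\begin{lemma}\label{lem:compare}
Let $X_\bullet$ and $Y_\bullet$ be conflations with $X_0=Y_0$ such that $d^X_0$ and $d^Y_0$ factor through each other. Then $X_\bullet$ and $Y_\bullet$ are homotopy equivalent.
\end{lemma}
\begin{proof}
Proposition \ref{prop:HLN}(3) gives morphisms of $n$-exangles in both directions which are the identity in degree $0$. So it suffices to show that an endomorphism $\theta$ of an $n$-exangle $\langle X_\bullet,\delta\rangle$ with $\theta_0=\id$ is a homotopy equivalence.

Put $\psi=\id-\theta$ and $h_1=0$. Since $\psi_0=0$ and $d_i$ is a weak cokernel of $d_{i-1}$, we successively find $h_{i+1}\colon X_{i+1}\to X_i$ with $\psi_i=d_{i-1}h_i+h_{i+1}d_i$ for $1\leq i\leq n$. Thus $\psi$ is homotopic to the morphism $(0,\dots,0,w)$, where $w=\psi_{n+1}-d_nh_{n+1}$. In particular $wd_n=0$. Moreover $w^*\delta=\psi_{n+1}^*\delta=(\psi_0)_*\delta=0$, so $w=d_nw'$ for some $w'$. Hence $w^2=0$, and $\theta=\id-\psi$ is invertible up to homotopy.
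\end{proof}

We may therefore call an inflation \emph{finite} if one, and hence every, conflation starting with it is finite. If two inflations with the same domain factor through each other and one is finite, then so is the other.

\begin{lemma}\label{lem:pushout}
Let $\langle X_\bullet,\delta\rangle$ be distinguished and let $a\colon X_0\to A'$ be a morphism. Then $\sm{d^X_0\\ a}$ is an inflation. If two of $\delta$, $a_*\delta$ and $\sm{d^X_0\\ a}$ are finite, then so is the third.
\end{lemma}
\begin{proof}
By (EA2$^\op$) there is a morphism $\phi$ from $X_\bullet$ to a realisation of $a_*\delta$ such that $N^\phi_\bullet$ is a conflation starting with $\sm{d^X_0\\ a}$. Apply Remark \ref{rem:23}.
\end{proof}

\begin{definition}
An inflation $f\colon A\to B$ with $A,B\in\cA$ is \emph{semistable} if the inflation $\sm{f\\ a}$ is finite for every morphism $a\colon A\to A'$ in $\cA$. \emph{Semistable deflations} are defined dually.
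\end{definition}

Part (2) of the next proposition is the Obscure Axiom for semistable inflations.

\begin{proposition}\label{prop:semi}
Let $f\colon A\to B$ and $g\colon B\to D$ be morphisms in $\cA$.
\begin{enumerate}
\item Let $\langle X_\bullet,\delta\rangle$ be distinguished with $d^X_0=f$. Then $f$ is semistable if and only if $a_*\delta$ is finite for every $a\colon A\to A'$ in $\cA$. In particular, semistable inflations are finite.
\item If $f$ is an inflation and $gf$ is a semistable inflation, then $f$ is semistable.
\item If $f$ is a semistable inflation, then so are $\sm{f\\ a}$, $f\oplus\id_W$ and $\id_W\oplus f$, for every $a\colon A\to A'$ in $\cA$ and every $W\in\cA$.
\item If $f$ and $g$ are semistable inflations, then so is $gf$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Either condition implies that $\delta$ is finite: take $A'=0$ in the first and $a=\id_A$ in the second. So the claim follows from Lemma \ref{lem:pushout}.

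(2) Let $a\colon A\to A'$ be in $\cA$ and put $b=\sm{f\\ a}$, which is a morphism in $\cA$. The inflations $b$ and $\sm{gf\\ b}$ factor through each other. The second is finite because $gf$ is semistable, so $b$ is finite.

(3) The inflation $\sm{f\\ a}$ is semistable by (2), since $f$ factors through it. Let $\langle X_\bullet,\delta\rangle$ be as in (1). By Proposition \ref{prop:HLN}(2), the complex $X_\bullet\oplus\triv_0(W)$ realises $\iota_*\delta$, where $\iota\colon A\to A\oplus W$ is the inclusion. So $f\oplus\id_W$ is semistable by (1). The case of $\id_W\oplus f$ is the same.

(4) By (EA1), $gf$ is an inflation. We have $\sm{gf\\ a}=(g\oplus\id_{A'})\sm{f\\ a}$ for every $a\colon A\to A'$ in $\cA$, and both factors are semistable by (3). So it is enough to show that a composite $gf$ of semistable inflations is finite.

Choose conflations $X_\bullet$ and $Y_\bullet$ starting with $f$ and $gf$. By Proposition \ref{prop:HLN}(3) there is $\phi\colon X_\bullet\to Y_\bullet$ with $\phi_0=\id$ and $\phi_1=g$ such that $M^\phi_\bullet$ is a conflation. The complex $X_\bullet$ is finite by (1), and hence so is $\sigma_{\geq2}X_\bullet$. Let $u$ be a homotopy equivalence from $\sigma_{\geq2}X_\bullet$ to a bounded complex over $\cA$, with homotopy inverse $v$. Then $v_2u_2-\id$ factors through $d^X_2$, so $v_2u_2d^X_1=d^X_1$. Therefore the inflations
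\[
d^{M^\phi}_0=\sm{-d^X_1\\ g}\qquad\text{and}\qquad\sm{g\\ u_2d^X_1}
\]
factor through each other. The second is finite, since $g$ is semistable and $u_2d^X_1$ is a morphism in $\cA$. So $M^\phi_\bullet$ is finite, and Remark \ref{rem:23} shows that $Y_\bullet$ is finite.
\end{proof}

\section{Additive subcategories of \texorpdfstring{$n$}{n}-exangulated categories}\label{sec:main}

We keep Setup \ref{setup} and assume (W) throughout this section. We first show that stability can be tested on each side separately. We then deduce that $\bS$ is an additive subfunctor, and finally that its inflations compose.

\begin{proposition}\label{prop:criterion}
Let $\langle X_\bullet,\delta\rangle$ be distinguished with all terms in $\cA$. The following are equivalent.
\begin{enumerate}
\item The extension $\delta$ is stable.
\item The extensions $a_*\delta$ and $c^*\delta$ are realisable in $\cA$ for all $a\colon X_0\to A'$ and $c\colon C'\to X_{n+1}$ in $\cA$.
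\item The inflation $d^X_0$ and the deflation $d^X_n$ are semistable.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{prop:semi}(1) and its dual.

Assume (3), and let $a$ and $c$ be as in (2). The extension $c^*\delta$ is finite by the dual of Proposition \ref{prop:semi}(1). By Lemma \ref{lem:realise}(1) it has a realisation $Y_\bullet$ with terms in $\cA$. A lift $\phi\colon Y_\bullet\to X_\bullet$ of $(\id,c)$ gives $d^X_0=\phi_1d^Y_0$, so $d^Y_0$ is semistable by Proposition \ref{prop:semi}(2). Hence $a_*c^*\delta$ is finite, and it is realisable in $\cA$ by Lemma \ref{lem:realise}(1).
\end{proof}

\begin{lemma}\label{lem:additive}
The stable extensions form an additive subfunctor $\bS$ of $\EE|_{\cA^\op\times\cA}$.
\end{lemma}
\begin{proof}
By definition, stable extensions are closed under $a_*$ and $c^*$ for $a$ and $c$ in $\cA$. In particular they are closed under negation. The zero element of $\EE(C,A)$ is realised by $\triv_0(A)\oplus\triv_n(C)$, so zero extensions are stable.

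Let $\delta,\delta'\in\bS(C,A)$ have realisations $X_\bullet$ and $X'_\bullet$ with terms in $\cA$. Then $X_\bullet\oplus X'_\bullet$ realises $\delta\oplus\delta'$. Its inflation $(d^X_0\oplus\id)(\id\oplus d^{X'}_0)$ is semistable by Proposition \ref{prop:criterion} and Proposition \ref{prop:semi}(3),(4). Dually, its deflation is semistable. So $\delta\oplus\delta'$ is stable by Proposition \ref{prop:criterion}. Hence so is $\delta+\delta'=\nabla_*\Delta^*(\delta\oplus\delta')$, where $\Delta$ is the diagonal of $C$ and $\nabla$ is the codiagonal of $A$.
\end{proof}

We write $\ft=\ft_\bS$, see Definition \ref{def:induced}.

\begin{lemma}\label{lem:comp}
The composite of two $\ft$-inflations is a $\ft$-inflation.
\end{lemma}
\begin{proof}
Let $\langle X_\bullet,\delta\rangle$ and $\langle Z_\bullet,\gamma\rangle$ be $\ft$-distinguished with $X_1=Z_0$, and put $f=d^X_0$ and $g=d^Z_0$. By Propositions \ref{prop:criterion} and \ref{prop:semi}(4), the inflation $gf$ is semistable, and in particular finite.

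We claim that there is a distinguished $n$-exangle $\langle Y_\bullet,\rho\rangle$ with terms in $\cA$ and $d^Y_0=gf$. For $n\geq2$ this is Lemma \ref{lem:realise}(2). For $n=1$ the category $\cC$ is extriangulated by \cite[Proposition 4.3]{HLN21}, and axiom (ET4) of \cite{NP19} provides conflations
\[
X_0\xrightarrow{gf}Z_1\longrightarrow Y_2\qquad\text{and}\qquad X_2\longrightarrow Y_2\longrightarrow Z_2.
\]
The first is finite, so $Y_2$ is finite as a stalk complex. Thus the second is finite too, and $Y_2\in\cA$ by Lemma \ref{lem:realise}(1). This proves the claim.

It remains to show that $\rho$ is stable. By Proposition \ref{prop:criterion} we only need that $d^Y_n$ is semistable. Proposition \ref{prop:HLN}(3) gives morphisms of $n$-exangles
\[
\langle X_\bullet,\delta\rangle\xrightarrow{\ \phi\ }\langle Y_\bullet,\rho\rangle\xrightarrow{\ \psi\ }\langle Z_\bullet,\gamma\rangle
\]
with $(\phi_0,\phi_1)=(\id,g)$ and $(\psi_0,\psi_1)=(f,\id)$, such that $\langle M^\phi_\bullet,f_*\rho\rangle$ is distinguished. The extension $f_*\rho=\psi_{n+1}^*\gamma$ is stable, and $M^\phi_\bullet$ has terms in $\cA$. So its deflation $\sm{\phi_{n+1}&d^Y_n}$ is semistable. The deflation $d^X_n$ is semistable as well. By the duals of Proposition \ref{prop:semi}(3),(4), so is the composite
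\[
\sm{\phi_{n+1}&d^Y_n}\,(d^X_n\oplus\id_{Y_n})=\sm{d^Y_n\phi_n&d^Y_n}=d^Y_n\sm{\phi_n&\id_{Y_n}}.
\]
The dual of Proposition \ref{prop:semi}(2) now shows that $d^Y_n$ is semistable.
\end{proof}

We can now prove Theorem \ref{thmA}. Let $\mathscr I\colon\cA\to\cC$ be the inclusion. Recall from \cite[Definition 2.32]{BTS21} that an $n$-exangulated functor $(\mathscr I,\Gamma)\colon(\cA,\GG,\fr)\to(\cC,\EE,\fs)$ is given by a natural transformation $\Gamma\colon\GG\to\EE|_{\cA^\op\times\cA}$ such that every $\fr$-realisation of an extension $\delta$ is an $\fs$-realisation of $\Gamma\delta$.

\begin{theorem}\label{thm:main}
Let $\cA$ be an additive subcategory of an $n$-exangulated category $(\cC,\EE,\fs)$ such that \emph{(W)} holds, which is automatic if $n\geq2$.
\begin{enumerate}
\item The triple $(\cA,\bS,\ft)$ is an $n$-exangulated category.
\item If $(\cA,\GG,\fr)$ is $n$-exangulated and $(\mathscr I,\Gamma)\colon(\cA,\GG,\fr)\to(\cC,\EE,\fs)$ is an $n$-exangulated functor, then $\Gamma$ is injective and takes values in $\bS$. In particular, $(\cA,\bS,\ft)$ is the largest induced structure on $\cA$.
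\item We have $\bS=\EE|_{\cA^\op\times\cA}$ if and only if $\cA$ is $n$-extension closed.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The functor $\bS$ is biadditive by Lemma \ref{lem:additive}. The axioms (R0)--(R2) pass from $\fs$ to $\ft$, because $\cA$ is full and $\bS$ is a subfunctor. Axiom (EA1) is Lemma \ref{lem:comp}. For (EA2), let $\langle X_\bullet,c^*\rho\rangle$ and $\langle Y_\bullet,\rho\rangle$ be $\ft$-distinguished, and take the lift $\phi$ provided by (EA2) in $\cC$. Then $M^\phi_\bullet$ has terms in $\cA$ and $(d^X_0)_*\rho$ is stable. So $\langle M^\phi_\bullet,(d^X_0)_*\rho\rangle$ is $\ft$-distinguished. The remaining two axioms are dual.

(2) Every value of $\Gamma$ is realisable in $\cA$, and $a_*c^*\Gamma\delta=\Gamma(a_*c^*\delta)$. So every value of $\Gamma$ is stable. Suppose that $\Gamma\delta=0$, and let $X_\bullet$ be an $\fr$-realisation of $\delta$. Then $d^X_0$ has a left inverse $r$, which lies in $\cA$. Hence $\delta=r_*(d^X_0)_*\delta=0$.

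(3) Both conditions say that every extension between objects of $\cA$ is realisable in $\cA$.
\end{proof}

\begin{remark}
By \cite[Proposition 3.16]{HLN21}, an additive subfunctor of the extension functor of an $n$-exangulated category defines an $n$-exangulated structure if and only if it is closed. Hence the induced structures on $\cA$ correspond exactly to the closed subfunctors of $\bS$.
\end{remark}

We also obtain versions of \cite[Corollaries 4.15 and 5.5]{Kla22} for subcategories which are not $n$-extension closed.

\begin{corollary}
Suppose that $\cC$ has monic inflations and epic deflations, or that it arises from an $(n+2)$-angulated category with suspension $\Sigma$ such that $\cC(\Sigma\cA,\cA)=0$. Then the $\ft$-conflations form an $n$-exact structure on $\cA$.
\end{corollary}
\begin{proof}
By \cite[Proposition 4.8]{Kla22}, the conflations of an $n$-exangulated category with monic inflations and epic deflations form an $n$-exact structure. In the first case this applies to $(\cA,\bS,\ft)$ directly. In the second case, let $X_\bullet$ be a $\ft$-conflation and $W\in\cA$. The kernels of $\cC(W,d^X_0)$ and $\cC(d^X_n,W)$ are quotients of $\cC(W,\Sigma^{-1}X_{n+1})$ and $\cC(\Sigma X_0,W)$, and both groups vanish. So it applies again.
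\end{proof}

\section{The largest \texorpdfstring{$n$}{n}-exact structure on an additive category}

In this section $\cD$ is an additive category, and we assume that $n\geq2$ or that $\cD$ is weakly idempotent complete. After enlarging the universe we may suppose that $\cD$ is small. A \emph{module} is an additive functor from $\cD^\op$ to abelian groups. We write $P_W=\cD(-,W)$ and $P_f=\cD(-,f)$. By a \emph{resolution} we mean a resolution by representable modules.

We recall the definitions of \cite[Sections 2 and 4]{Jas16}. A complex $X_0\to\dots\to X_{n+1}$ is \emph{left $n$-exact} if $0\to P_{X_0}\to\dots\to P_{X_{n+1}}$ is exact, and \emph{$n$-exact} if the dual condition holds as well. An \emph{$n$-pullback} of $X_\bullet$ along $c\colon C'\to X_{n+1}$ is a morphism $\phi$ from a complex $Y_1\to\dots\to Y_{n+1}=C'$ to $\sigma_{\geq1}X_\bullet$ such that $\phi_{n+1}=c$ and the cone
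\[
M^\phi_\bullet\colon\qquad Y_1\xrightarrow{e_0}Y_2\oplus X_1\xrightarrow{e_1}\cdots\xrightarrow{e_{n-1}}Y_{n+1}\oplus X_n\xrightarrow{e_n}X_{n+1},
\]
formed as in \eqref{eq:cone}, is left $n$-exact. A morphism $\phi$ of $n$-exact sequences is a \emph{weak isomorphism} if $\phi_k$ and $\phi_{k+1}$ are invertible for some $0\leq k\leq n$, or if $\phi_0$ and $\phi_{n+1}$ are invertible. An \emph{$n$-exact structure} is a class $\cX$ of $n$-exact sequences which contains the zero complex, is closed under weak isomorphisms, and satisfies the following axioms and their duals. Here an $\cX$-deflation is the last morphism of a member of $\cX$.
\begin{enumerate}[leftmargin=4em]
\item[(E1$^\op$)] The $\cX$-deflations are closed under composition.
\item[(E2$^\op$)] Every $X_\bullet\in\cX$ has, along every morphism to $X_{n+1}$, an $n$-pullback in which $d^Y_n$ is an $\cX$-deflation.
\end{enumerate}

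\begin{definition}
An $n$-exact sequence $X_\bullet$ is \emph{pullback stable} if it has, along every morphism to $X_{n+1}$, an $n$-pullback in which $d^Y_n$ is the last morphism of an $n$-exact sequence. \emph{Pushout stability} is defined dually. We call $X_\bullet$ \emph{stable} if it has both properties.
\end{definition}

By the axioms, every $n$-exact structure consists of stable sequences. To prove that the stable sequences satisfy the axioms we translate them into modules, following Enomoto \cite{Eno18} and Klapproth \cite{Kla24}.

Let $\ex\cD$ be the class of modules $M$ which have a finite resolution, have projective dimension at most $n+1$, and satisfy $\Ext^i(M,P_W)=0$ for all $W\in\cD$ and $0\leq i\leq n$. For a module $M$ let $TM$ be the $\cD^\op$-module $W\mapsto\Ext^{n+1}(M,P_W)$. A left $n$-exact complex $X_\bullet$ gives a resolution of $\partial X=\Cok P_{d_n}$. Computing $\Ext$ with this resolution shows that $X_\bullet$ is $n$-exact if and only if $\partial X\in\ex\cD$. In that case
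\begin{equation}\label{eq:T}
T\partial X\cong\Cok\cD(d_0,-)\in\ex\cD^\op,
\end{equation}
naturally in $X_\bullet$.

\begin{lemma}\label{lem:schanuel}
Let $M\in\ex\cD$. Let $F_k\to\dots\to F_0\to M\to0$ be exact with all $F_i$ representable, and let $K$ be the kernel of the leftmost map.
\begin{enumerate}
\item The module $K$ is finitely generated. If $k=n$, then $K\oplus P_W$ is representable for some $W\in\cD$. If $k=n=1$, then $K$ is representable.
\item If $M\cong\Cok P_p$, then $p$ is the last morphism of an $n$-exact sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Compare the sequence with a finite resolution of $M$. Schanuel's lemma gives $K\oplus F\cong K'\oplus F'$, where $F$ and $F'$ are representable and $K'$ has a finite resolution. So $K\oplus F$ has a finite resolution, and $K$ is finitely generated. If $k=n$, then $K$ is projective, so this resolution splits and the second claim follows. If also $n=1$, then $K$ is the kernel of a retraction between representable modules. It is representable because $\cD$ is then weakly idempotent complete.

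(2) By (1) we can extend $P_p\colon F_1\to F_0$ to a sequence as above with $k=n$. If $n\geq2$, we replace $F_n$ by $F_n\oplus P_W$ and map $P_W$ to zero, which does not affect $p$. In either case the kernel is now representable, and we obtain a resolution of length $n+1$ ending in $P_p$.
\end{proof}

In particular, every $M\in\ex\cD$ has the form $\partial X$. So \eqref{eq:T} and its dual show that $M$ can be recovered from $TM$, and that $TM=0$ implies $M=0$.

\begin{remark}\label{rem:ex}
Let $0\to L\to M\to N\to0$ be an exact sequence of modules. The horseshoe lemma, the mapping cone of a morphism of resolutions, and the long exact $\Ext$-sequence give the following.
\begin{enumerate}
\item If $L,N\in\ex\cD$, then $M\in\ex\cD$.
\item If $L,M\in\ex\cD$ and $N$ has projective dimension at most $n+1$, then $N\in\ex\cD$.
\item If $L,M,N\in\ex\cD$, then $0\to TN\to TM\to TL\to0$ is exact.
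\end{enumerate}
\end{remark}

\begin{definition}
Let $\sst\cD$ be the class of modules $M$ such that $L$ and $M/L$ lie in $\ex\cD$ for every finitely generated submodule $L\subseteq M$. Let $\stb\cD$ be the class of those $M\in\sst\cD$ for which $TM\in\sst\cD^\op$.
\end{definition}

Taking $L=0$ shows that $\sst\cD\subseteq\ex\cD$.

\begin{lemma}\label{lem:serre}
Let $0\to L\to M\to N\to0$ be exact with $L$ finitely generated. Then $M\in\sst\cD$ if and only if $L,N\in\sst\cD$. The same holds for $\stb\cD$.
\end{lemma}
\begin{proof}
Let $M\in\sst\cD$, and let $U\subseteq V\subseteq M$ be finitely generated submodules. The module $V/U$ is the kernel of the epimorphism $M/U\to M/V$, so it has projective dimension at most $n+1$. Hence $V/U\in\ex\cD$ by Remark \ref{rem:ex}(2). Taking $V=L$ shows that $L\in\sst\cD$, and taking $U=L$ shows that $N\in\sst\cD$.

Conversely, let $L,N\in\sst\cD$, and let $U\subseteq M$ be finitely generated. Its image $U''$ in $N$ lies in $\ex\cD$ and so is finitely presented. Therefore $U'=U\cap L$ is finitely generated. Now $U$ is an extension of $U''$ by $U'$, and $M/U$ is an extension of $N/U''$ by $L/U'$. Both lie in $\ex\cD$ by Remark \ref{rem:ex}(1).

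For the last claim we may assume that $L,M,N\in\sst\cD$. It then follows by applying the first claim, for $\cD^\op$, to the sequence in Remark \ref{rem:ex}(3).
\end{proof}

\begin{lemma}\label{lem:pullback}
Let $X_\bullet$ be $n$-exact and let $c\colon C'\to X_{n+1}$ be a morphism. Let $L$ be the image of the induced map $P_{C'}\to\partial X$, and put $N=\partial X/L$.
\begin{enumerate}
\item For every $n$-pullback $\phi$ of $X_\bullet$ along $c$, the complex $M^\phi_\bullet$ gives a resolution of $N$, and $\Cok P_{d^Y_n}\cong L$.
\item If $N\in\ex\cD$, then $X_\bullet$ has an $n$-pullback along $c$.
\end{enumerate}
Consequently, $X_\bullet$ is stable if and only if $\partial X\in\stb\cD$.
\end{lemma}
\begin{proof}
(1) Since $e_n=\sm{c&d^X_n}$, we have $\Cok P_{e_n}=N$. A morphism $u\colon W\to C'$ maps to zero in $\partial X$ if and only if $e_n\sm{u\\ x}=0$ for some $x$. In that case $\sm{u\\ x}$ factors through $e_{n-1}$, so $u$ factors through $d^Y_n$. The converse holds because $c\,d^Y_n=d^X_n\phi_n$.

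(2) Put $Y_{n+1}=C'$, $\phi_{n+1}=c$ and $e_n=\sm{c&d^X_n}$. For $i=n,\dots,2$ we use Lemma \ref{lem:schanuel}(1) to choose a weak kernel $\sm{-d^Y_i\\ \phi_i}\colon Y_i\to Y_{i+1}\oplus X_i$ of $e_i$, and we set
\[
e_{i-1}=\sm{-d^Y_i&0\\ \phi_i&d^X_{i-1}}\colon Y_i\oplus X_{i-1}\longrightarrow Y_{i+1}\oplus X_i.
\]
As $e_i$ annihilates the second column, $e_{i-1}$ is again a weak kernel of $e_i$. By Lemma \ref{lem:schanuel}(1), $\Ker P_{e_1}\oplus P_W$ is representable for some $W$, and we may take $W=0$ if $n=1$. If $n\geq2$, we replace $Y_2$ by $Y_2\oplus W$ and extend $d^Y_2$ and $\phi_2$ by zero. Now $e_1$ has a kernel $e_0=\sm{-d^Y_1\\ \phi_1}$. The equations $e_ie_{i-1}=0$ say that $Y_\bullet$ is a complex and that $\phi$ is a morphism of complexes. By construction, $M^\phi_\bullet$ is left $n$-exact.

For the last statement, note that every finitely generated submodule $L$ of $\partial X$ arises from some $c$. If $X_\bullet$ is pullback stable, then $L\in\ex\cD$ by (1), and $N\in\ex\cD$ by (1) and Remark \ref{rem:ex}(2). So $\partial X\in\sst\cD$. Conversely, if $\partial X\in\sst\cD$, then $X_\bullet$ is pullback stable by (2), (1) and Lemma \ref{lem:schanuel}(2). By duality and \eqref{eq:T}, $X_\bullet$ is pushout stable if and only if $T\partial X\in\sst\cD^\op$.
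\end{proof}

\begin{theorem}\label{thm:nexact}
Let $\cD$ be an additive category, and suppose that $n\geq2$ or that $\cD$ is weakly idempotent complete. Then the class $\cX$ of stable $n$-exact sequences is an $n$-exact structure on $\cD$, and it contains every other one.
\end{theorem}
\begin{proof}
We have already noted the last claim, and the zero complex is stable. Since stability is self-dual, it suffices to verify (E1$^\op$), (E2$^\op$) and closure under weak isomorphisms. By Lemmas \ref{lem:schanuel}(2) and \ref{lem:pullback}, a morphism $p$ is an $\cX$-deflation if and only if $\Cok P_p\in\stb\cD$.

(E1$^\op$): Let $q\colon D\to B$ and $p\colon B\to C$ be $\cX$-deflations. There is an exact sequence
\[
0\longrightarrow U\longrightarrow\Cok P_{pq}\longrightarrow\Cok P_p\longrightarrow0,
\]
where $U$ is the quotient of $\Cok P_q$ by the image of the finitely generated module $\Ker P_p$. Lemma \ref{lem:serre} gives first $U\in\stb\cD$ and then $\Cok P_{pq}\in\stb\cD$.

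(E2$^\op$): Let $X_\bullet\in\cX$. It has an $n$-pullback along any $c$. By Lemma \ref{lem:pullback}(1), $\Cok P_{d^Y_n}$ is isomorphic to a finitely generated submodule of $\partial X$. So it lies in $\stb\cD$ by Lemma \ref{lem:serre}.

Weak isomorphisms: Let $\phi\colon X_\bullet\to Y_\bullet$ be a weak isomorphism of $n$-exact sequences, one of which is stable. By duality we may assume that $X_\bullet$ is stable. It suffices to show that $\partial\phi\colon\partial X\to\partial Y$ is invertible.

Suppose that $\phi_k$ and $\phi_{k+1}$ are invertible. Then $\sigma_{\leq k+1}\phi$ gives a morphism of resolutions lifting an isomorphism, so it is a homotopy equivalence. Dually, so is $\sigma_{\geq k}\phi$. The truncation triangles in $\mathsf K^b(\cD)$ show that $\sigma_{\geq k+2}\phi$, and then $\phi$, is a homotopy equivalence. Hence $\partial\phi$ is invertible.

Suppose that $\phi_0$ and $\phi_{n+1}$ are invertible. Then $\partial\phi$ is surjective, and so is $T\partial\phi$ by \eqref{eq:T}. The kernel $L$ of $\partial\phi$ is finitely generated because $\partial Y$ is finitely presented. Hence $L\in\ex\cD$. Remark \ref{rem:ex}(3) gives $TL=0$, and therefore $L=0$.
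\end{proof}

The following example concerns categories which are in general not idempotent complete.

\begin{example}
Let $n\geq2$, and let $R$ be a commutative regular noetherian domain whose maximal ideals all have height $n+1$. Let $\cD$ be the category of finitely generated free $R$-modules, so that modules over $\cD$ are just $R$-modules. A finitely generated module $M$ satisfies $\Ext^i_R(M,R)=0$ for $i\leq n$ if and only if it has finite length. Such a module has a finite free resolution if and only if its class in $K_0(R)$ vanishes. The functor $T$ preserves the composition factors of a module of finite length. So the largest $n$-exact structure on $\cD$ consists of the free resolutions, of length $n+1$, of those modules of finite length whose composition factors all have class zero in $K_0(R)$.
\end{example}

\section{A counterexample for \texorpdfstring{$n=1$}{n=1}}

Let $\cG$ be the abelian category of finite abelian groups of order $2^i3^j$ with $i,j\geq0$. We regard it as an extriangulated category with extension functor $\Ext^1_\ZZ$. Let $\cA\subseteq\cG$ be the full subcategory of groups of order $6^m$, $m\geq0$, which are not isomorphic to $\ZZ/36$. For $p\in\{2,3\}$ let $\cX_p$ be the class of short exact sequences of groups, with terms in $\cA$, whose $p$-primary part splits.

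\begin{theorem}\label{thm:counter}
The subcategory $\cA\subseteq\cG$ is additive, and $\cX_2$ and $\cX_3$ are exact structures on $\cA$ induced from $\cG$. No exact structure on $\cA$, and no extriangulated structure on $\cA$ induced from $\cG$, contains both $\cX_2$ and $\cX_3$.
\end{theorem}
\begin{proof}
Let $0\to A\to B\to C\to0$ be an exact sequence of groups with $A,C\in\cA$ whose $p$-primary part splits. We claim that $B\in\cA$. The order of $B$ is a power of $6$. Suppose that $B\cong\ZZ/36$. Then $A$ and $C$ are both nonzero, as neither is isomorphic to $\ZZ/36$. So both have order $6$, and the $p$-primary part of the sequence is $0\to\ZZ/p\to\ZZ/p^2\to\ZZ/p\to0$. This does not split, which proves the claim.

Applied to split sequences, the claim shows that $\cA$ is additive. The category $\cG$ is the product of the categories of finite abelian $2$-groups and $3$-groups. Give the $p$-primary factor the split exact structure and the other factor its abelian one. This defines an exact structure on $\cG$, in which $\cA$ is extension closed by the claim. So $\cX_p$ is an exact structure on $\cA$ by \cite[Lemma 10.20]{Bue10}. Its extension functor is a subfunctor of $\Ext^1_\ZZ$, so it is an induced structure.

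Let $\varepsilon\in\Ext^1_\ZZ(\ZZ/6,\ZZ/6)\cong\ZZ/6$ be the class of $0\to\ZZ/6\to\ZZ/36\to\ZZ/6\to0$. The classes $-2\varepsilon$ and $3\varepsilon$ are represented by sequences
\begin{align*}
\xi_2\colon\qquad&0\longrightarrow\ZZ/6\longrightarrow\ZZ/2\oplus\ZZ/2\oplus\ZZ/9\xrightarrow{\ \pi_2\ }\ZZ/6\longrightarrow0,\\
\xi_3\colon\qquad&0\longrightarrow\ZZ/6\longrightarrow\ZZ/4\oplus\ZZ/3\oplus\ZZ/3\xrightarrow{\ \pi_3\ }\ZZ/6\longrightarrow0,
\end{align*}
and $\xi_p\in\cX_p$. Their sum is $\varepsilon$, which is not realisable in $\cA$. So no induced structure contains both.

Finally, suppose that an exact structure $\cX$ on $\cA$ contains $\xi_2$ and $\xi_3$. It contains $\xi_2\oplus\xi_3$ by \cite[Proposition 2.9]{Bue10}. We may pull this sequence back along the diagonal of $\ZZ/6$, and push the result out along the codiagonal, inside $(\cA,\cX)$. Every object of $\cG$ becomes an object of $\cA$ after adding suitably many copies of $\ZZ/2$ and $\ZZ/3$, and a universal property which holds against an object also holds against its direct summands. So pullbacks and pushouts in $\cA$ are also pullbacks and pushouts in $\cG$. The sequence we have constructed is therefore the usual Baer sum of $\xi_2$ and $\xi_3$. Its middle term is $\ZZ/36$, which is not in $\cA$. This is a contradiction.
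\end{proof}

The union of a chain of exact structures is an exact structure. By Zorn's lemma, $\cA$ therefore has at least two maximal exact structures.

\begin{remark}
The argument of \cite{Rum11} first constructs largest one-sided exact structures, and the example shows that these need not exist either. Push $\xi_2\oplus\xi_3$ out along the codiagonal. This gives a surjection $b\colon E\to\ZZ/6\oplus\ZZ/6$ in $\cA$ with kernel $\ZZ/6$, through which
\[
\pi_2\oplus\pi_3=(\pi_2\oplus\id)(\id\oplus\pi_3)
\]
factors. Consider a class of morphisms which contains the deflations of $\cX_2$ and $\cX_3$ and is closed under composition. Suppose that it satisfies Quillen's Obscure Axiom, that is, it contains $g$ whenever it contains some $gf$ and $g$ has a kernel. Then it contains $b$. But $b$ has no pullback along the diagonal in $\cA$, since that pullback would be $\ZZ/36$. The results of \cite{SW11} and \cite{Cri12} are not affected, as $\cA$ is not weakly idempotent complete.
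\end{remark}

\end{document}
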